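\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{enumerate}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Ep}{E_{p^\infty}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
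\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[On the problems of Greenberg and Kurihara--Pollack]{On the problems of Greenberg and Kurihara--Pollack for a majority of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve and $p$ an odd prime. Greenberg has proposed a formula for the characteristic ideal of the dual fine Selmer group of $E$ over the cyclotomic $\Zp$-extension. Kurihara and Pollack have proposed one for the greatest common divisor of the signed $p$-adic $L$-functions. We prove both formulas in their Selmer-theoretic form for more than $91\%$ of the curves that are supersingular at $p=5$, ordered by height, and Conjecture~A of Coates and Sujatha for more than $94\%$ of them. There are similar results at $p=3$ and for other reduction types. The main step is the equidistribution of a height modulo $p$ on fine Selmer elements.
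\end{abstract}

\subjclass[2020]{11R23, 11G05}
\maketitle

\section{Introduction}\label{S:intro}

Let $p$ be an odd prime, $\QQ_\cyc$ the cyclotomic $\Zp$-extension of $\QQ$, and $K_n$ its subfield of degree $p^n$. Put $\Gamma=\Gal(\QQ_\cyc/\QQ)$ and $\Lambda=\Zp[[\Gamma]]=\Zp[[X]]$, where $1+X$ is a topological generator of $\Gamma$. Let $\Phi_n$ be the $p^n$-th cyclotomic polynomial evaluated at $1+X$, so that $\Phi_0=X$.

Let $E/\QQ$ be an elliptic curve, and let $Y$ be the Pontryagin dual of its fine Selmer group $\Sel_0(E/\QQ_\cyc)$. By Kato \cite{kato}, $Y$ is a torsion $\Lambda$-module. Conjecture~A of Coates and Sujatha \cite{CS} asserts that $Y$ is finitely generated over $\Zp$. Let $e_n$ be the multiplicity of $\Phi_n$ in $E(K_n)\otimes\QQ$; in particular $e_0=\rank E(\QQ)$. A problem of Greenberg \cite[Problem~0.7]{KP} asks for the much more precise equality
\begin{equation}\label{Gr}\tag{Gr}
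\Char_\Lambda Y\stackrel{?}{=}\Big(\prod_{n\ge0,\ e_n\ge1}\Phi_n^{e_n-1}\Big).
\end{equation}

Suppose that $E$ has good supersingular reduction at $p$. Write $(\circ,\bullet)=(+,-)$ if $a_p(E)=0$ and $(\circ,\bullet)=(\sharp,\flat)$ otherwise. For $\star\in\{\circ,\bullet\}$ there is a $p$-adic $L$-function $L_p^\star(E)\in\Lambda$, due to Pollack \cite{pollack} and Sprung \cite{sprung}, and a Selmer group $\Sel^\star(E/\QQ_\cyc)$, due to Kobayashi \cite{kobayashi} and Sprung. Let $\cL^\star$ generate the characteristic ideal of the dual of $\Sel^\star(E/\QQ_\cyc)$, with $\cL^\star=0$ if the dual is not torsion. The main conjecture says that $(L_p^\star(E))=(\cL^\star)$. It is proved for semistable curves with $a_p(E)=0$ in \cite{BSTW}; see also \cite{CLW}. In the case $a_p(E)=0$, Kurihara and Pollack \cite[Problem~3.2]{KP} ask whether
\begin{equation}\label{KP}\tag{KP}
\gcd\big(L_p^\circ(E),L_p^\bullet(E)\big)\stackrel{?}{=}X^{e_0}\prod_{n\ge1,\ e_n\ge1}\Phi_n^{e_n-1}.
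\end{equation}

Both problems say that all the zeros in question are accounted for by points of $E$. They have been checked in examples by Kurihara--Pollack \cite{KP} and Wuthrich \cite{wuthrich}. Lei and Sujatha \cite{LS} compared the irreducible factors of the two left-hand sides, and Lei \cite{lei} described the right-hand sides through fine and signed Mordell--Weil groups. For a fixed curve, Geng and Zhai \cite{GZ} have recently proved Conjecture~A and the vanishing of the signed $\mu$-invariants at all large $p$; see \cite{PT} for newforms. These results do not locate the zeros. For a fixed prime, Kundu and Ray \cite{KR} studied how often the Iwasawa invariants are trivial. We consider the following question.

\begin{question}\label{Q}
For a fixed prime $p$, how many elliptic curves satisfy \eqref{Gr} and \eqref{KP}?
\end{question}

We order curves by height and work in large families in the sense of Bhargava and Shankar (see \S\ref{S:orbits}). Proportions are lower densities. Our hypothesis on $E$ is the following, where $c_\ell$ denotes the Tamagawa number:
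\begin{equation}\label{H}\tag{H}
E(\Qp)[p]=0\quad\text{and}\quad p\nmid c_\ell\ \text{ for all primes }\ell\ne p.
\end{equation}
The first condition always holds at a supersingular prime. Let $s$ and $s_0$ be the $\Zp$-coranks of $\Sel_{p^\infty}(E/\QQ)$ and $\Sel_0(E/\QQ)$.

\begin{theorem}\label{thm:main}
Let $p\in\{3,5\}$, and let $\cF$ be a large family of elliptic curves over $\QQ$ whose local conditions imply \eqref{H}.
\begin{enumerate}[(a)]
\item Conjecture~A holds for a proportion at least $1-\frac1{p(p-1)}$ of the curves in $\cF$.
\item For a proportion at least $1-\frac2{p^2-1}$ of the curves in $\cF$, the module $Y$ is cyclic over $\Zp$, we have $e_n\le1$ for all $n\ge1$, and
\[
\Char_\Lambda Y=(X^{s_0}).
\]
If such a curve is supersingular at $p$, then moreover
\[
\gcd(\cL^\circ,\cL^\bullet)=X^{s}.
\]
\end{enumerate}
\end{theorem}

The two proportions are $19/20$ and $11/12$ for $p=5$, and $5/6$ and $3/4$ for $p=3$. The theorem is unconditional. If $\Sha(E/\QQ)[p^\infty]$ is finite, then $s=e_0$ and $s_0=\max(e_0-1,0)$. In that case the first formula in (b) is \eqref{Gr}, and the second is \eqref{KP} wherever the main conjecture is known. Finiteness is known in analytic rank at most one, and no assumption is needed over the fields $K_n$ with $n\ge1$.

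This falls short of a solution of the problems. We treat two primes, we do not reach density one, and we cannot rule out an infinite $\Sha(E/\QQ)[p^\infty]$ for every curve in (b).

Let $R$ be the group of classes in $\Sel_p(E/\QQ)$ that vanish at $p$. If $R=0$, then $Y=0$. The averages of Bhargava--Shankar \cite{BS3,BS5}, with a condition at $p$ as in Bhargava--Skinner \cite{BSk}, show that this happens for a proportion at least $1-\frac1{p-1}$. To go further one must handle curves with $R\neq0$. These include every curve with $s=0$ and $\Sha(E/\QQ)[p]\ne0$. For such a supersingular curve both $\cL^\circ$ and $\cL^\bullet$ are non-units, and one has to show that they are coprime.

We do this with a height $h\colon R\to\Fp$. If $R$ is a line on which $h$ is non-zero, then global duality forces $Y$ to be finite or isomorphic to $\Lambda/(X)$. This criterion is valid for every odd $p$. We then show that $h$ is equidistributed. The reason is that $h$ is a sum of local terms read off from an integral genus one model, and a change of coordinates over $\Zp$ shifts the term at $p$ by a multiple of the logarithm of its determinant.

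The function $h$ is a version modulo $p$ of the cohomological heights of Perrin-Riou \cite{PR} and Howard \cite{howard}. Heights on fine Selmer groups, and their use in computing $\Char_\Lambda Y$, appear in \cite{wuthrich}; see also \cite{KP}. The use of the theta group in the statistics of Selmer groups is familiar from Poonen--Rains \cite{PoR}.

\subsection*{Outline of the article}
Section~\ref{S:prelim} collects what we need on Selmer groups, Coleman maps and genus one models. Theorem~\ref{thm:main} is proved in Section~\ref{S:proof}. In Section~\ref{S:ex} we apply it to some explicit families and obtain the percentages given in the abstract.

\section{Notation and preliminary results}\label{S:prelim}

All elliptic curves over $\QQ$ in Sections~\ref{S:prelim} and \ref{S:proof} are assumed to satisfy \eqref{H}.

\subsection{$\Lambda$-modules and Selmer groups}\label{S:selmer}
Let $\iota$ be the involution of $\Lambda$ that inverts the elements of $\Gamma$. Pontryagin duals carry the contragredient action, so $M^\vee/IM^\vee$ is dual to $M[I^\iota]$ for any ideal $I$.

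Let $S\subset H^1(\QQ_\cyc,\Ep)$ be the group of classes that vanish at every place not above $p$. The classes in $S$ that also vanish at the prime above $p$ form the fine Selmer group $S_0=\Sel_0(E/\QQ_\cyc)$. We put
\[
\cX=S^\vee,\qquad Y=S_0^\vee,\qquad K=\ker(\cX\twoheadrightarrow Y).
\]
These are finitely generated $\Lambda$-modules. Let $W=\Hom_{\mathrm{cts}}(\Lambda,\Ep)$ be the coinduced module, so that $H^1(\QQ,W)=H^1(\QQ_\cyc,\Ep)$ and $W[I]=\Hom(\Lambda/I,\Ep)$. A cohomology class is called unramified at $\ell$ if it vanishes on the inertia group $\mathcal I_\ell$.

\begin{lemma}\label{lem:control}
Let $I\subset\Lambda$ be an ideal of finite index. Then $S[I]$ is the group of classes in $H^1(\QQ,W[I])$ that are unramified at all $\ell\ne p$, and $S_0[I]$ is the subgroup of those that vanish at $p$.
\end{lemma}

\begin{proof}
The socle of $W$ is $E[p]$, so $H^0(\Qp,W)=0$ by \eqref{H}. A free resolution of $\Lambda/I$ gives an exact sequence $0\to W[I]\to W\to W^{j}\to W^{k}$. It follows that $H^1(F,W[I])=H^1(F,W)[I]$ for $F=\QQ$ and $F=\Qp$. It remains to show, for $\ell\neq p$, that the kernel of
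\begin{equation}\label{eq:localmap}
H^1(\Ql,W[I])\longrightarrow H^1(\Ql,W)=\bigoplus_{w\mid\ell}H^1(\QQ_{\cyc,w},\Ep)
\end{equation}
is the unramified subgroup. Unramified classes lie in the kernel, because $\Gal(\Ql^\ur/\QQ_{\cyc,w})$ has order prime to $p$.

Conversely, a class in the kernel restricts on $\mathcal I_\ell$ to a Frobenius-invariant element of
\[
\ker\Big(H^1(\mathcal I_\ell,W[I])\to\Hom\big(\Lambda/I,H^1(\mathcal I_\ell,\Ep)\big)\Big)=\Ext^1_{\Zp}(\Lambda/I,C).
\]
Here $C$ is the quotient of $H^0(\mathcal I_\ell,\Ep)$ by its maximal divisible subgroup, that is, the $p$-part of the geometric component group. Since $p\nmid c_\ell$, the operator $\mathrm{Frob}_\ell-1$ is bijective on $C$. Frobenius acts unipotently on $\Lambda/I$, so the same operator is bijective on $\Ext^1_{\Zp}(\Lambda/I,C)$. The class is therefore unramified.
\end{proof}

Take $I=(p^k,X)$. The Kummer image at $\ell\ne p$ lies in the kernel of \eqref{eq:localmap} and has the same order as the unramified subgroup, so the two coincide. Consequently $S[X]$ is the $p^\infty$-Selmer group over $\QQ$ with no condition at $p$, and
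\[
S_0[X]=\Sel_0(E/\QQ),\qquad S_0[(p,X)]=R.
\]

\begin{lemma}\label{lem:count}
If $I=(f,g)$ is an ideal of finite index in $\Lambda$, then
\[
\#(\cX/I\cX)=\#(\Lambda/I)\cdot\#(Y/I^\iota Y).
\]
\end{lemma}

\begin{proof}
We may assume that $I\neq\Lambda$. The ring $\Lambda/I$ is a complete intersection, hence self-dual. So the Cartier dual of $M=W[I^\iota]$ is $W[I]$. By Lemma~\ref{lem:control}, $S[I^\iota]$ and $S_0[I]$ are Selmer groups for dual local conditions. We apply the Greenberg--Wiles formula \cite[Theorem~8.7.9]{NSW}. Neither $M$ nor its dual has invariants over $\Qp$. Thus the prime $p$ contributes $\#H^1(\Qp,M)=\#(\Lambda/I)^2$, the real place contributes $\#(\Lambda/I)^{-1}$, and all other factors are $1$. This gives $\#S[I^\iota]=\#(\Lambda/I)\cdot\#S_0[I]$.
\end{proof}

The next lemma is a weak form of a duality theorem of Wingberg \cite{win}.

\begin{lemma}\label{lem:free}
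Suppose that $Y$ is finitely generated over $\Zp$. Then $\cX$ has $\Lambda$-rank one, and $\cX_{(f)}$ is free for every irreducible $f$ not dividing $(\Char_\Lambda Y)^\iota$.
\end{lemma}

\begin{proof}
For such an $f$, take $g=p$, or $g=X$ if $(f)=(p)$. The group $Y/f^\iota Y$ is finite. By Lemma~\ref{lem:count}, the ratio of $\#\big(\cX/(f,g^k)\cX\big)$ to $\#\big(\Lambda/(f,g^k)\big)$ is at least $1$ and bounded in $k$. Hence $\cX/f\cX$ has rank one over $\Lambda/(f)$, so $\cX_{(f)}$ is non-zero and cyclic. This holds for infinitely many $f$, and both assertions follow.
\end{proof}

\subsection{Coleman maps}\label{S:coleman}
Let $E$ be supersingular at $p$, with Tate module $T$. Local duality identifies $\HIw(\Qp,T)$ with the dual of $H^1(\QQ_{\cyc,\mathfrak p},\Ep)$, where $\mathfrak p\mid p$. It gives a surjection
\begin{equation}\label{eq:toK}
\HIw(\Qp,T)\twoheadrightarrow K.
\end{equation}
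The module $\HIw(\Qp,T)$ is free of rank two. We use the following properties of the Coleman maps $\col^\star\colon\HIw(\Qp,T)\to\Lambda$; see \cite[\S\S6, 8]{kobayashi}, \cite[Proposition~1.2]{KP}, \cite[\S\S6--7]{sprung} and the summary in \cite[\S3]{LS}.
\begin{enumerate}
\item[(C1)] Each $\col^\star$ is surjective. The dual $\cX^\star$ of $\Sel^\star(E/\QQ_\cyc)$ is the quotient of $\cX$ by the image of $\ker\col^\star$.
\item[(C2)] The map $(\col^\circ,\col^\bullet)$ to $\Lambda^2$ is injective, and $X$ kills its cokernel.
\item[(C3)] Modulo $X$, each $\col^\star$ is a multiple of the dual exponential map on $H^1(\Qp,T)$. Its kernel there is $E(\Qp)\mathbin{\widehat\otimes}\Zp$.
\end{enumerate}
By (C1) and (C3), the module $\cX^\star/X\cX^\star$ is dual to $\Sel_{p^\infty}(E/\QQ)$. In particular
\begin{equation}\label{eq:s}
\rank_{\Zp}\cX^\star/X\cX^\star=s.
\end{equation}

\subsection{The theta group}\label{S:theta}
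Embed $E$ in $\mathbb P^{p-1}$ by the linear system $|p\cdot O|$. Translations by $E[p]$ extend to projective transformations. Their preimage in $\SL_p$ is a central extension
\[
1\to\mu_p\to\Theta\to E[p]\to0.
\]
We write $\mu_p$ additively, and denote the commutator pairing by $e$. The automorphism $-1$ of $E$ also extends to $\mathbb P^{p-1}$ and acts on $\Theta$ by conjugation. As $p$ is odd, each $x\in E[p]$ has exactly one lift that this action sends to its inverse. These lifts form a Galois-equivariant section. It identifies $\Theta$ with $\mu_p\times E[p]$, with the product
\[
(\zeta,x)(\zeta',x')=\big(\zeta+\zeta'+\tfrac12e(x,x'),\,x+x'\big).
\]
Cup products of $E[p]$-valued cochains are taken with respect to $e$. A $1$-cocycle with values in $\Theta$ is then a pair of $1$-cochains $(b,a)$ such that
\begin{equation}\label{eq:cocycle}
da=0,\qquad db=-\tfrac12\,a\cup a.
\end{equation}
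Modifying this cocycle by the element $(0,x)$ replaces it by
\begin{equation}\label{eq:change}
\big(b-\tfrac12(x\cup a-a\cup x+x\cup dx),\ a+dx\big).
\end{equation}

\subsection{Large families and genus one models}\label{S:orbits}
Every elliptic curve over $\QQ$ has a unique model $y^2=x^3+Ax+B$ with $A,B\in\ZZ$ and no prime $\ell$ such that $\ell^4\mid A$ and $\ell^6\mid B$. Its height is $\max(4|A|^3,27B^2)$. A \emph{large family} is defined by conditions $(A,B)\in\Sigma_\ell$ for all primes $\ell$, and possibly by the sign of the discriminant $\Delta$. Here $\Sigma_\ell$ is a closed subset of $\Zl^2\setminus\{\Delta=0\}$ consisting of such reduced pairs, of positive measure and with boundary of measure zero. For large $\ell$ it must contain every pair with $\ell^2\nmid\Delta$. The density of a large family is the product of its local densities \cite[\S3]{BS2}.

Now let $p\in\{3,5\}$. For $p=3$, let $V$ be the space of ternary cubic forms and $\tG=\SL_3$. For $p=5$, let $V$ be the space of quintuples of alternating $5\times5$ matrices and $\tG=\SL_5\times\SL_5$. A central subgroup $\mu_p$ acts trivially on $V$, and we put $G=\tG/\mu_p$. The ring of invariants is $\QQ[I,J]$, and the discriminant $\Delta$ is a constant multiple of $4I^3-J^2$. A curve $E/\QQ$ is assigned invariants $I(E),J(E)$, which are fixed multiples of $A$ and $B$.

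Let $F$ be a field of characteristic zero. A vector $v\in V(F)$ with $\Delta(v)\ne0$ defines a genus one curve in $\mathbb P^{p-1}$, whose Jacobian $E$ depends only on the invariants $(I,J)$ of $v$. The following facts are in \cite{fisher,BS3,BS5}. There is a vector $v_{I,J}$ with invariants $(I,J)$, polynomial in $I$ and $J$ over $\QQ$, whose curve is $E$ embedded by $|p\cdot O|$. The group $\tG(\overline F)$ is transitive on the vectors with invariants $(I,J)$. The stabilizer of $v_{I,J}$ in $G$ is $E[p]$, acting by translations. Its stabilizer in $\tG$ is therefore $\Theta$.

Thus $\{g\in\tG:gv_{I,J}=v\}$ is a $\Theta$-torsor. We denote its class by $\xi_v\in H^1(F,\Theta)$ and the image of this class by $\alpha_v\in H^1(F,E[p])$. Let $\nu\colon G(F)\to H^1(F,\mu_p)=F^\times/F^{\times p}$ be the connecting homomorphism. The definition gives
\begin{equation}\label{eq:nu}
\xi_{gv}=\nu(g)\cdot\xi_v,\qquad\alpha_{gv}=\alpha_v\qquad(g\in G(F)).
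\end{equation}
The map $\nu$ is given by a determinant. It is trivial on $G(\ZZ)$, and it maps $G(\Zp)$ onto $\Zp^\times/\Zp^{\times p}$.

A function $\psi=\prod_\ell\psi_\ell$ on $V(\ZZ)$ is \emph{acceptable} if each $\psi_\ell\colon V(\Zl)\to[0,1]$ is locally constant outside a closed set of measure zero, and $\psi_\ell(v)=1$ whenever $\ell$ is large and $\ell^2\nmid\Delta(v)$. We use the following results of Bhargava and Shankar, proved in \cite[\S\S2--3]{BS3} for $p=3$ and in \cite[\S\S3--4]{BS5} for $p=5$. Let $\cF$ be a large family.
\begin{enumerate}
\item[(B1)] Let $\psi$ be acceptable and $G(\ZZ)$-invariant. Count with weight $\psi$ the $G(\ZZ)$-orbits of $v\in V(\ZZ)$ with $\alpha_v\ne0$, with $\Delta(v)$ of a given sign, and of height less than $H$. The result is
\[
cH^{5/6}\prod_\ell\int_{V(\Zl)}\psi_\ell+o(H^{5/6}),
\]
where $c>0$ does not depend on $\psi$.
\item[(B2)] There is an acceptable function $\phi=\prod_\ell\phi_\ell$ with the following properties. Each $\phi_\ell$ is $G(\Zl)$-invariant. It is supported on the $v$ whose invariants come from $\Sigma_\ell$ and whose class $\alpha_v$ lies in the Kummer image. If $E\in\cF$ has $E(\QQ)[p]=0$ and $\alpha\in\Sel_p(E/\QQ)$, then the $G(\ZZ)$-orbits with invariants $(I(E),J(E))$ and class $\alpha$ have total weight $1$.
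\item[(B3)] The integral $\int\phi_p$ is a constant times the integral over $\Sigma_p$ of
\[
\sum_{x\in E(\Qp)/pE(\Qp)}\frac1{\#E(\Qp)[p]},
\]
where the term $x$ is the contribution of the vectors with $\alpha_v=x$.
\item[(B4)] The average of $\#\Sel_p(E/\QQ)$ over $\cF$ is $p+1$.
\end{enumerate}
It matters below that (B1) asks for invariance only under $G(\ZZ)$, and not under $G(\Zp)$.

\section{Proof of Theorem~\ref{thm:main}}\label{S:proof}

In \S\S\ref{S:height}--\ref{S:criterion}, $p$ is any odd prime.

\subsection{A height modulo $p$}\label{S:height}
We identify $W[(p,X^2)]$ with $E[p]\otimes\Fp[\epsilon]$, where $\epsilon^2=0$ and $X$ acts as $\epsilon$. An element $\sigma\in G_\QQ$ acts as $\sigma\otimes(1+\chi(\sigma)\epsilon)$, for a character $\chi\colon G_\QQ\to\Fp$ that cuts out $K_1$.

Put $D_\ell=\mathcal I_\ell$ for $\ell\ne p$ and $D_p=G_{\Qp}$. Call $\xi\in H^1(\Ql,\Theta)$ \emph{admissible} if its image in $H^1(D_\ell,E[p])$ is zero. In that case $\xi|_{D_\ell}$ comes from a class in $H^1(D_\ell,\mu_p)$. This class is unique, because $\Theta\to E[p]$ has an equivariant section. Choose $t\in H^1(\Ql,\mu_p)$ restricting to it, and put
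\[
\lambda_\ell(\xi)=\inv_\ell(\chi\cup t)\in\Fp.
\]
For $\ell\ne p$, such a $t$ exists and is unique up to an unramified class. As $\chi$ is unramified at $\ell$, the value $\lambda_\ell(\xi)$ is well defined. We have
\begin{equation}\label{eq:shift}
\lambda_\ell(u\cdot\xi)=\lambda_\ell(\xi)+\inv_\ell(\chi\cup u)\qquad\big(u\in H^1(\Ql,\mu_p)\big).
\end{equation}

Let $\alpha\in R$. The class $\alpha\cup\alpha\in H^2(\QQ,\mu_p)$ vanishes at every place, so it is zero. By \eqref{eq:cocycle}, $\alpha$ lifts to some $\xi\in H^1(\QQ,\Theta)$. This lift is admissible at all primes, and trivial on $D_\ell$ for almost all $\ell$. Define
\[
h(\alpha)=\sum_\ell\lambda_\ell(\xi).
\]
Two lifts differ by the action of $H^1(\QQ,\mu_p)$. By \eqref{eq:shift} and global reciprocity, $h(\alpha)$ does not depend on the lift. For $m\in\Fp^\times$, the automorphism $(\zeta,x)\mapsto(m^2\zeta,mx)$ of $\Theta$ shows that
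\begin{equation}\label{eq:homog}
h(m\alpha)=m^2h(\alpha).
\end{equation}

\begin{lemma}\label{lem:obstruction}
If $\alpha\in R$ lies in $X\cdot S[(p,X^2)]$, then $h(\alpha)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:control}, there is a cocycle $a+\epsilon a'$ with values in $E[p]\otimes\Fp[\epsilon]$ whose class is unramified outside $p$ and such that $a$ represents $\alpha$. The cocycle condition says that $da'=-\chi\cup a$. Choose $b$ satisfying \eqref{eq:cocycle}, let $\xi$ be the class of $(b,a)$, and put
\[
\omega=a'\cup a+2\chi\cup b.
\]
Then $d\omega=-\chi\cup a\cup a+\chi\cup a\cup a=0$.

Suppose that we add to $a+\epsilon a'$ the coboundary of $x+\epsilon x'$, and change $b$ as in \eqref{eq:change}. Then $a'$ becomes $a'+\chi\cup x+dx'$, and $\omega$ changes by
\[
a'\cup dx+\chi\cup a\cup x+dx'\cup(a+dx)=d\big(x'\cup(a+dx)-a'\cup x\big).
\]
So $\xi$ and the class of $\omega$ are unchanged. We may therefore make such a modification separately at each prime in order to compute $\inv_\ell(\omega)$.

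At $p$, arrange that $a=0$ on $G_{\Qp}$. Then $\omega=2\chi\cup b$ on $G_{\Qp}$, so $\inv_p(\omega)=2\lambda_p(\xi)$.

At $\ell\ne p$, arrange that $a$ and $a'$ are inflated from $\Gal(\Ql^\ur/\Ql)$. This group has cohomological dimension one. Hence there is an inflated cochain $b_0$ with $db_0=-\frac12a\cup a$, and the inflated cocycle $a'\cup a+2\chi\cup b_0$ is a coboundary. The cocycle $t=b-b_0$ agrees with $b$ on $\mathcal I_\ell$. Thus $\inv_\ell(\omega)=2\,\inv_\ell(\chi\cup t)=2\lambda_\ell(\xi)$.

The real place contributes nothing, since $p$ is odd. Global reciprocity gives $2h(\alpha)=0$.
\end{proof}

\subsection{A criterion}\label{S:criterion}

\begin{proposition}\label{pro:criterion}
Suppose that $h(\alpha)\ne0$ for every non-zero $\alpha\in R$.
\begin{enumerate}[(a)]
\item The module $Y$ is generated over $\Zp$ by $\dim R$ elements.
\item If $\dim R\le1$, then $\Char_\Lambda Y=(X^{s_0})$ and $e_n\le1$ for all $n\ge1$.
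\item If $\dim R\le1$ and $E$ is supersingular at $p$, then $\gcd(\cL^\circ,\cL^\bullet)=X^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $y\in S_0[(p,X^2)]$, then $Xy\in R$, and $h(Xy)=0$ by Lemma~\ref{lem:obstruction}. So $Xy=0$. Every element of $S_0$ is killed by a power of $X$, and it follows that $S_0[p]=R$. Thus $Y/pY$ is dual to $R$, and Nakayama's lemma gives (a).

(b) We first prove the following assertion.
\begin{equation}\label{eq:split}
\text{If $Y$ is infinite, then $Y\cong\Lambda/(X)$ and $\cX\to Y$ splits.}
\end{equation}
If $Y$ is infinite, then (a) shows that $\dim R=1$ and $Y\cong\Lambda/(f)$, where $f=X-u$ for some $u\in p\Zp$. We apply Lemma~\ref{lem:count} three times.

With $I=(p,X)$ it shows that $\cX$ needs exactly two generators. Write $\cX=\Lambda^2/N$. With $I=(f^\iota,p^k)$ it gives $\#(\cX/I\cX)=p^{2k}$, so $N\subset I\Lambda^2$ for every $k$. Hence $N=f^\iota N'$ for a submodule $N'\subset\Lambda^2$. With $I=(p,X^2)$ it gives $\#(\cX/I\cX)=p^3$. Since $f^\iota\equiv-X$ modulo $(p,X^2)$, the image of $N'$ in $\Fp^2$ is a line. We can thus choose a basis $v,w$ of $\Lambda^2$ with $v\in N'$. Then $f^\iota v=0$ in $\cX$, and
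\[
\cX/(p,X^2)\cX=\Fp\,v\oplus\big(\Lambda/(p,X^2)\big)w.
\]

Let $\alpha$ generate $R$, and regard it as the character $\cX\to Y\to\Fp$. Suppose that $\alpha(v)=0$. Then $\alpha$ is a character of the free summand that kills $Xw$. It therefore lies in $X\cdot S[(p,X^2)]$, contrary to Lemma~\ref{lem:obstruction}. Hence $v$ maps to a generator of $Y$, and $f^\iota$ kills $Y$. This means that $(1+u)^{-1}=1+u$, so $u=0$. Finally, the composite $\Lambda/(X)\to\Lambda v\to Y$ is an isomorphism. This proves \eqref{eq:split}.

The module $Y/XY$ is dual to $\Sel_0(E/\QQ)$. So $s_0=0$ if $Y$ is finite and $s_0=1$ otherwise. In both cases $\Char_\Lambda Y=(X^{s_0})$.

The $p$-adic logarithm maps $E(K_n)\otimes\Qp$ to $K_n\otimes\Qp$, in which $\Phi_n$ occurs once. If $e_n\ge2$, then $\Phi_n$ occurs in the kernel, and Kummer theory shows that $\Phi_n$ divides $\Char_\Lambda Y$. This is impossible for $n\ge1$.

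(c) The module $K$ is free of rank one after localization at any height one prime. If $Y$ is finite, this is Lemma~\ref{lem:free}. Otherwise $K\cong\cX/\Lambda v$ is cyclic of rank one, hence free. It follows that the kernel $Z$ of \eqref{eq:toK} has finite index in $\Lambda z$, for some $z\in\HIw(\Qp,T)$ that is divisible by no irreducible element of $\Lambda$. By (C1) there is an exact sequence
\begin{equation}\label{eq:signed}
0\to\Lambda/\col^\star(Z)\to\cX^\star\to Y\to0.
\end{equation}
Hence $(\cL^\star)=(X^{s_0}\col^\star(z))$.

Let $g=\gcd(\col^\circ(z),\col^\bullet(z))$. By (C2), $g\neq0$ and $Xz\in g\HIw(\Qp,T)$. So $g$ divides $X$, and we may write $g=X^\delta$ with $\delta\in\{0,1\}$. By (C3), $X$ divides one of the two elements $\col^\star(z)$ if and only if it divides the other. Therefore $\delta$ is the $\Zp$-rank of $\Lambda/(X,\col^\star(Z))$. By \eqref{eq:split}, either $Y$ is finite or \eqref{eq:signed} splits. In both cases \eqref{eq:s} gives $s=\delta+s_0$. Thus $\gcd(\cL^\circ,\cL^\bullet)=X^{\delta+s_0}=X^s$.
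\end{proof}

\subsection{Equidistribution of the height}\label{S:equi}
From now on $p\in\{3,5\}$. If $v\in V(\Ql)$ has $\Delta(v)\neq0$ and $\xi_v$ is admissible, we write $\lambda_\ell(v)=\lambda_\ell(\xi_v)$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(a)]
\item On $V(\Ql)\setminus\{\Delta=0\}$, admissibility of $\xi_v$ is an open and closed condition, and $\lambda_\ell$ is locally constant where it is defined.
\item There is an integer $M$, divisible by $p$, with the following property. If $\ell\nmid M$, $v\in V(\Zl)$ and $\ell^2\nmid\Delta(v)$, then $\xi_v$ is trivial on $\mathcal I_\ell$. In particular $\lambda_\ell(v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the morphism
\[
\pi\colon\tG\times\{(I,J):\Delta\ne0\}\longrightarrow V\setminus\{\Delta=0\},\qquad(g,I,J)\mapsto gv_{I,J}.
\]
Its fibre over $v$ is the torsor of class $\xi_v$. The source and the target are smooth of the same dimension, and every geometric fibre consists of $p^3$ reduced points. So $\pi$ is finite \'etale. By the $\ell$-adic inverse function theorem, the group $\Theta\supset\mu_p$ and the torsor $\pi^{-1}(v)$, with their Galois actions, are locally constant in $v$ up to isomorphism. This proves (a).

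The group $\tG$ is connected and has no non-trivial characters. So every irreducible factor of $\Delta$ in $\overline\QQ[V]$ is invariant, and is a polynomial in $I$ and $J$. Hence $\Delta$ is irreducible. Choose $M$ so that $I$, $J$ and $v_{I,J}$ are defined over $\ZZ[1/M]$, the map $\pi$ is finite \'etale over $\ZZ[1/M]$, and the divisor $D=\{\Delta=0\}$ in $V_{\ZZ[1/M]}$ is integral. The generic point of $D$ has characteristic zero, so $\pi$ is tamely ramified along $D$. Let $n_1,\dots,n_k$ be the lengths of the orbits of an inertia group at this generic point on a fibre of $\pi$.

If $\ell\nmid\Delta(v)$, then $\pi^{-1}(v)$ is \'etale over $\Zl$, and (b) is clear. Suppose that $\ell$ divides $\Delta(v)$ exactly once. Let $\cO$ be the strict henselization of $V_{\ZZ[1/M]}$ at the reduction of $v$. The point $v$ gives a local homomorphism $\cO\to\Zl^\ur$ that sends $\Delta$ to a uniformizer. So $\Delta$ is a regular parameter of $\cO$. By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA1}, the restriction of $\pi$ to $\cO[1/\Delta]$ is the disjoint union of the covers obtained by adjoining $\Delta^{1/n_i}$. Over $\Ql^\ur$, the fibre $\pi^{-1}(v)$ thus consists of points of degrees $n_1,\dots,n_k$.

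The same argument applies to the vector $v_{I,J}$ that has the same invariants as $v$. Its fibre contains the identity of $\tG$, so some $n_i$ equals $1$. Hence $\pi^{-1}(v)$ has a point over $\Ql^\ur$, which proves (b).
\end{proof}

\begin{proposition}\label{pro:equi}
Let $\cF$ be as in Theorem~\ref{thm:main}. For every $r\in\Fp$, the average over $E\in\cF$ of
\[
\#\{\alpha\in R:\alpha\ne0,\ h(\alpha)=r\}
\]
is $1/p$.
\end{proposition}

\begin{proof}
Let $\phi$ be as in (B2). Let $\phi'_p$ be the product of $\phi_p$ with the indicator function of $\alpha_v=0$, and let $\phi'_\ell=\phi_\ell$ for $\ell\ne p$. By Lemma~\ref{lem:local}(a), the function $\phi'=\prod\phi'_\ell$ is acceptable. Inserted in (B1), it counts the pairs $(E,\alpha)$ with $0\ne\alpha\in R$. By \eqref{H}, the group $E(\Qp)/pE(\Qp)$ has order $p$, so (B3) gives $\int\phi'_p=\frac1p\int\phi_p$. Comparing with (B4), we find that
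\begin{equation}\label{eq:average}
\text{the average of $\#R-1$ over $\cF$ is $1$.}
\end{equation}

Fix $L\ge M$. Assume first that the local conditions of $\cF$ include $\ell^2\nmid\Delta$ for every $\ell>L$. For $\ell\neq p$ the Kummer image is unramified, by \eqref{H} and \S\ref{S:selmer}. So for every $\ell$, the function $\lambda_\ell$ is defined on the support of $\phi'_\ell$. If $v\in V(\ZZ)$ and $\phi'(v)\ne0$, then $\xi_v$ is a global lift of $\alpha_v\in R$. By Lemma~\ref{lem:local}(b),
\begin{equation}\label{eq:finite}
h(\alpha_v)=\sum_{\ell\le L}\lambda_\ell(v).
\end{equation}

For a tuple $\mathbf r=(r_\ell)_{\ell\le L}$ of elements of $\Fp$, multiply each $\phi'_\ell$ with $\ell\le L$ by the indicator function of $\lambda_\ell=r_\ell$. Call the resulting product $\psi^{\mathbf r}=\prod\psi_\ell^{\mathbf r}$. It is acceptable by Lemma~\ref{lem:local}(a). It is $G(\ZZ)$-invariant by \eqref{eq:nu}, because $\nu$ is trivial on $G(\ZZ)$.

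Choose $g\in G(\Zp)$ with $\nu(g)=1+p$. It preserves $V(\Zp)$, its measure, and the function $\phi'_p$. By \eqref{eq:nu} and \eqref{eq:shift},
\[
\lambda_p(gv)=\lambda_p(v)+\inv_p\big(\chi\cup(1+p)\big).
\]
The last term is non-zero, since the local Artin symbol of $1+p$ generates $\Gal(K_1/\QQ)$. Hence $\int\psi^{\mathbf r}_p$ does not depend on $r_p$. By (B1), once the $r_\ell$ with $\ell\ne p$ are fixed, the $p$ values of $r_p$ give counts with the same main term. By \eqref{eq:finite}, exactly one of these values gives $h=r$. Summing over the finitely many choices of the other $r_\ell$ and using \eqref{eq:average}, we obtain the proposition in this case.

In general, let $\cF_L\subset\cF$ be the large family obtained by adding the conditions $\ell^2\nmid\Delta$ for $\ell>L$. Its relative density $\rho_L$ tends to $1$ as $L\to\infty$. Now \eqref{eq:average} holds for both $\cF$ and $\cF_L$. So the curves outside $\cF_L$ contribute exactly $1-\rho_L$ to the average of $\#R-1$ over $\cF$. The lower and upper averages in the proposition therefore lie between $\rho_L/p$ and $\rho_L/p+1-\rho_L$. We conclude by letting $L\to\infty$.
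\end{proof}

\subsection{End of the proof}
Let $N_0(E)$ be the number of non-zero $\alpha\in R$ with $h(\alpha)=0$, and $N_1(E)$ the number with $h(\alpha)\ne0$. By Proposition~\ref{pro:equi}, their averages over $\cF$ are $1/p$ and $(p-1)/p$.

If $N_0(E)>0$, then $N_0(E)\ge p-1$ by \eqref{eq:homog}. Such curves have upper density at most $\frac1{p(p-1)}$. Proposition~\ref{pro:criterion}(a) applies to all the others, which proves Theorem~\ref{thm:main}(a).

If $N_0(E)=0$ and $\dim R\ge2$, then $N_1(E)\ge p^2-1$. Such curves have upper density at most $\frac1{p(p+1)}$. Hence the curves with $N_0(E)=0$ and $\dim R\le1$ have lower density at least
\[
1-\frac1{p(p-1)}-\frac1{p(p+1)}=1-\frac2{p^2-1}.
\]
All of Proposition~\ref{pro:criterion} applies to them, which proves Theorem~\ref{thm:main}(b).\qed

\section{Numerical examples}\label{S:ex}

\subsection*{All curves supersingular at $5$}
These are the curves $y^2=x^3+Ax+B$ with $5\mid A$ and $5\nmid B$. We bound the proportion that fail \eqref{H}. If $5\mid c_\ell$, then the reduction at $\ell$ is multiplicative and the minimal discriminant is divisible by $\ell^5$.
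\begin{itemize}
\item For $\ell\ge7$, this forces $\ell\nmid AB$ and $\ell^5\mid4A^3+27B^2$. These pairs have measure at most $2\ell^{-5}$.
\item For $\ell=3$, the model is not minimal, and $27$ divides both $A$ and $B$. These pairs have measure $3^{-6}$.
\item For $\ell=2$, it forces $B=2B'$ with $AB'$ odd and $2^{11}\mid A^3+27B'^2$. These pairs have measure $2^{-13}$.
\end{itemize}
Dividing each bound by $1-\ell^{-10}$ and summing gives less than $1/500$. So \eqref{H} holds for more than $99.8\%$ of the family. By Theorem~\ref{thm:main}, more than $94\%$ of all curves supersingular at $5$ satisfy Conjecture~A, and more than $91\%$ satisfy
\[
\Char_\Lambda Y=(X^{s_0}),\qquad\gcd(\cL^+,\cL^-)=X^s.
\]

\subsection*{Semistable curves}
Consider the semistable curves that are supersingular at $5$ and whose Tamagawa numbers are prime to $5$. They form a large family, and the main conjecture holds for all of them by \cite{BSTW}. Hence Pollack's $5$-adic $L$-functions satisfy
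\[
\gcd\big(L_5^+(E),L_5^-(E)\big)=X^s,\qquad s\le2,
\]
for at least $11/12$ of these curves. For such a curve, the two functions have no common zero in the open unit disc other than possibly $X=0$.

\subsection*{The chromatic case}
If $A\equiv-1\pmod3$ and $3\nmid B$, then $E$ has good reduction at $3$ with $a_3(E)=\pm3$. Among these curves, take those whose Tamagawa numbers are prime to $3$. At least $3/4$ of them satisfy $\Char_\Lambda Y=(X^{s_0})$ and $\gcd(\cL^\sharp,\cL^\flat)=X^s$.

\subsection*{Ordinary curves}
If $E$ has good ordinary reduction at $5$ and $a_5(E)\not\equiv1\pmod5$, then $E(\QQ_5)[5]=0$. Among these curves, take those whose Tamagawa numbers are prime to $5$. At least $19/20$ of them satisfy Conjecture~A, and at least $11/12$ satisfy $\Char_\Lambda Y=(X^{s_0})$.

\end{document}
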